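\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bfseries Nonlinear Schr\"odinger equations with white noise potential\\
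on full space without paracontrolled calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Mouzard and Zachhuber on existence and uniqueness of energy solutions to nonlinear Schr\"odinger and Hartree equations with a spatial white noise potential on $\R^2$ and $\R^3$. The Strichartz inequality behind uniqueness is obtained in one page, for every weak solution, by averaging the equation in time and multiplying it by a smooth function. We also correct the statement for powers $5<m<6$ on $\R^3$: generic $H^1$ data have no solution, while data of finite energy have one. Solutions are continuous in the energy norm in all cases where uniqueness is asserted, and weakly continuous in the others.
\end{abstract}

\section{Introduction}

This paper concerns the defocusing Schr\"odinger equation with a spatial white noise potential $\xi$,
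\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu=-\Delta u+\xi u+|u|^{m-1}u,
\end{equation}
on $\R^d$ with $d\in\{2,3\}$ and $m\ge1$, and its nonlocal version
\begin{equation}\label{Hartree}\tag{Hartree}
i\partial_tu=-\Delta u+\xi u+(V*|u|^2)u
\end{equation}
on $\R^3$, where $V\in W^{\beta,1}$ is even and nonnegative and $\beta>0$. We write $f(u)$ for either nonlinearity. The potential has H\"older regularity just below $-\frac d2$, so the product $\xi u$ has to be renormalized. It is also unbounded at infinity, so the energy is not coercive.

\medskip

Debussche and Weber \cite{DW} solved the cubic equation on $\mathbb T^2$ through the change of unknown $u=e^Xv$ of Hairer and Labb\'e \cite{HL}, where $X$ is a random field that absorbs the roughest part of the noise. Their method was extended to higher powers in \cite{TV} and to $\R^2$ in \cite{DM,DRTV}, with a loss of regularity and, on $\R^2$, of decay. A second line of work starts from the paracontrolled construction of $-\Delta+\xi$ in \cite{GUZ} and proves Strichartz inequalities on compact spaces \cite{Z,MZ24,DJZ}. Mouzard and Zachhuber \cite{MZ} combined the two, and obtained solutions on $\R^2$ and $\R^3$ for which $v$ remains in
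\[
\Sigma=H^1\cap L^2_\mu,\qquad \|v\|_{L^2_\mu}=\|\jb x^\mu v\|_{L^2}.
\]
We prove their main theorem in the following form. Energy solutions are defined in Section~\ref{sec:existence}.

\begin{theorem*}
Let $\mu\in(0,1]$ and let $X$ be the bounded random field of Appendix~\ref{app:transform}. The following holds almost surely.
\begin{enumerate}
\item[(i)] Every $u_0\in e^X\Sigma$ is the initial value of a global energy solution to \eqref{NLS} on $\R^2$ for $m\ge1$, to \eqref{NLS} on $\R^3$ for $1\le m\le5$, and to \eqref{Hartree} for $\beta>0$. The same is true for \eqref{NLS} on $\R^3$ with any $m>5$ if moreover $u_0\in L^{m+1}$. The function $e^{-X}u$ is weakly continuous in time in $\Sigma$, and continuous in $H^\sigma\cap L^2_\mu$ for all $\sigma<1$.
\item[(ii)] For \eqref{NLS} on $\R^2$ with $m\ge1$ and for \eqref{Hartree} with $\beta>\frac12$, the energy solution is unique and belongs to $C(\R,e^X\Sigma)$. It conserves the energy, depends continuously on $u_0$, and is the limit of the regularized solutions in the sense of Corollary~\ref{cor:continuity} and Remark~\ref{rem:regularized}.
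\item[(iii)] For \eqref{NLS} on $\R^3$ with $5<m<6$, the data which admit a solution in $L^\infty([0,T],e^X\Sigma)$ for some $T>0$ form a meagre subset of $e^X\Sigma$.
\end{enumerate}
\end{theorem*}

This differs from the statement printed in \cite{MZ} on two points, both in the three-dimensional cases where no uniqueness is claimed. First, existence is stated there for all data in $e^X\Sigma$ up to $m<6$. The proof uses that the initial energy is finite, which for $m>5$ is the extra condition $u_0\in L^{m+1}$. Part (iii) shows that the statement is false without an extra condition. Second, \cite{MZ} writes $C(\R,e^X\Sigma)$ in all cases. Outside (ii), we prove only weak continuity at the level of $H^1$. This is also what the compactness argument of \cite{MZ} gives, and it is enough for the definition of energy solutions used there. We do not know whether norm continuity holds in those cases. The one-dimensional and low regularity theorems of \cite{MZ} are not considered here.

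\medskip

Let us explain the argument. With $\rho=e^{2X}$, the equation for $v$ reads
\begin{equation}\label{eq:v}
i\rho\,\partial_tv=-\nabla\cdot(\rho\nabla v)+Zv+e^Xf(e^Xv),
\end{equation}
where $\rho$ is H\"older continuous of any order $\alpha<2-\frac d2$ and $Z$ is a distribution of regularity $\alpha-1$. Existence follows by compactness. The hard part is uniqueness, which needs more integrability than the Sobolev embedding provides. To compare \eqref{eq:v} with the free equation one would like to divide by $\rho$, but the equation holds in $H^{-1}$ and $\rho$ is too rough for this. In \cite{MZ} the obstacle is removed by a further, paracontrolled, change of unknown, of second order on $\R^3$. One then constructs the linear flow, propagates $H^2$ regularity for the conjugated flow, and decomposes both the data and the solution in frequency.

We use none of these steps. The average of an energy solution over a time $N^{-2}$ solves an equation of the same form, and its time derivative is $O(N)$ in $L^2$. It is then enough to multiply by a mollification of $\rho^{-1}$ at scale $N^{-1}$. At frequencies up to $N$, this gives the free equation with an error $O(N^{1-\alpha})$ in $L^2$. The free Strichartz inequality, used on intervals of length $N^{\alpha-2}$, then yields the same loss of derivatives as in \cite{MZ}. As the bound applies to any weak solution, uniqueness follows directly from Gronwall's lemma.

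\medskip

Much of the framework is borrowed. The formulation \eqref{eq:v}, the use of a bounded field $X$, and the a priori bound combining energy and weighted mass are due to \cite{MZ}, whose localization comes from \cite{GH}. The underlying quadratic form appears in \cite{GUZ,MvZ,MO}. Summing Strichartz inequalities over frequency-dependent time intervals goes back to \cite{BC,Tataru,BGT,KT}, and is also the method of \cite{Z,MZ24,DJZ,MZ}. Smoothing the coefficients at a frequency-dependent scale is equally classical, see \cite{Anton,BSS} for Schr\"odinger equations with Lipschitz metrics. What we add is that a time average lets this scheme act directly on weak solutions with a H\"older density. The Galerkin method and the passage from uniqueness to conservation of energy are standard \cite{GV,Cazenave}. Mackowiak \cite{Mackowiak} recently used compactness and the same Gronwall argument for confined Anderson--Hartree equations, with kernels for which no dispersion is needed. Part (iii) relies on the small dispersion mechanism of \cite{CCT}, and is close in spirit to the pathological sets of \cite{CG,CarlesG}.

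\medskip

Section~\ref{sec:existence} proves (i) and (iii). Section~\ref{sec:strichartz} contains the Strichartz inequality, and Section~\ref{sec:uniqueness} deduces (ii). These sections are deterministic. Appendix~\ref{app:spaces} lists standard facts on function spaces. Appendices~\ref{app:stochastic} and~\ref{app:transform} construct $X$ and $Z$, so that no result of \cite{MZ} and no theory of singular SPDEs is used.

\section{Existence of energy solutions}\label{sec:existence}

We write $\CC^s=B^s_{\infty,\infty}(\R^d)$ and $\CC^s_{-\delta}=\jb x^{\delta}\CC^s$. The noise enters only through a real function $X$ and a real distribution $Z$ such that
\begin{equation}\label{H}
X\in\CC^\gamma\quad\text{and}\quad Z\in\CC^{\gamma-1}_{-\mu/4}\qquad\text{for every }\gamma<2-\tfrac d2.
\end{equation}
Proposition~\ref{prop:XZ} gives them as limits in probability, in these spaces, of smooth fields $X_\eps$ and
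\begin{equation}\label{eq:Zeps}
Z_\eps=e^{2X_\eps}\big(\xi_\eps+c_\eps-\Delta X_\eps-|\nabla X_\eps|^2\big),
\end{equation}
where $\xi_\eps$ is the mollified noise and $c_\eps$ is a constant. For $\eps>0$, the substitution $u=e^{X_\eps}v$ turns the equation with potential $\xi_\eps+c_\eps$ into \eqref{eq:v} with coefficients $(X_\eps,Z_\eps)$. Our $Z$ is denoted $e^{2X}Y$ in \cite{MZ}.

Fix $\alpha\in[\frac14,2-\frac d2)$ and let $\jb{v,w}=\int v\bar w$. By Lemma~\ref{lem:Z} and interpolation,
\begin{equation}\label{eq:Zbound}
\|Zv\|_{H^{\alpha-1}}\lesssim\|v\|_\Sigma,\qquad
|\jb{Zv,w}|\lesssim\|v\|_\Sigma\|w\|_{H^1}^{1-\alpha}\|w\|_{L^2}^\alpha .
\end{equation}
The norm $\|v\|_\rho^2=\int\rho|v|^2$ is equivalent to that of $L^2$. We put $m=3$ for \eqref{Hartree}, and set
\[
\CV=\Sigma\cap L^{m+1},\qquad Lv=-\nabla\cdot(\rho\nabla v)+Zv,\qquad g(v)=e^Xf(e^Xv).
\]
Thus $\CV=\Sigma$ unless $d=3$ and $m>5$. The space $\CV$ is separable, reflexive and compactly embedded in $L^2$. The operator $L:\Sigma\to H^{-1}$ is bounded and symmetric, and $g:L^{m+1}\to L^{(m+1)/m}$ is Lipschitz on bounded sets. The energy is
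\[
\CE(v)=\|\nabla v\|_\rho^2+\jb{Zv,v}+P(v),\qquad P(v)=\tfrac2{m+1}\jb{g(v),v}\ge0,
\]
and its differential is $2\operatorname{Re}\jb{Lv+g(v),\cdot\,}$. A bound on $\|v\|_\Sigma+P(v)$ gives a bound in $\CV$.

\begin{definition}\label{def:solution}
Let $I$ be an interval containing $0$ and $v_0\in\CV$. We call $v\in L^\infty_{\rm loc}(I,\CV)$, and also $u=e^Xv$, an energy solution if
\[
\jb{i\rho(v(t)-v_0),\varphi}=\int_0^t\jb{Lv(s)+g(v(s)),\varphi}\dd s
\]
for all $\varphi\in\CV$ and almost all $t\in I$.
\end{definition}

When $\CV=\Sigma$ this is the definition of \cite{MZ}.

\subsection{A priori bounds}

We start with two general facts. Let $w\in L^\infty(I,\CV)$ satisfy $i\partial_t(\rho w)=G\in L^\infty(I,\CV^*)$. Integrating from $s$ to $t$ and testing against $w(t)-w(s)$ gives
\begin{equation}\label{eq:holder}
\|w(t)-w(s)\|_\rho^2\le2|t-s|\,\|G\|_{L^\infty\CV^*}\|w\|_{L^\infty\CV}.
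\end{equation}
Hence $w$ has a representative in $C^{1/2}(I,L^2)$, weakly continuous in $\CV$, which we always use. Next, if $\psi$ is smooth, real and bounded with bounded gradient, mollification in time shows that
\begin{equation}\label{eq:chain}
\frac{\mathrm d}{\mathrm dt}\int\psi\rho|w|^2=2\Im\jb{G,\psi w}.
\end{equation}

To make the energy coercive we add a confining potential. Let $\omega=\jb x^{2\mu}$ and $\eta\in[0,1]$, and consider
\begin{equation}\label{eq:eta}
\jb{i\rho(v(t)-v_0),\varphi}=\int_0^t\jb{Lv+\eta\omega v+g(v),\varphi}\dd s,\qquad\varphi\in\CV,
\end{equation}
with energy $\CE_\eta(v)=\CE(v)+\eta\|v\|_{L^2_\mu}^2$. The case of interest is $\eta=0$.

\begin{lemma}\label{lem:apriori}
Let $v\in L^\infty([-T,T],\CV)$ solve \eqref{eq:eta}. Then $\|v(t)\|_\rho=\|v_0\|_\rho$ and
\begin{equation}\label{eq:weight}
\|\jb x^\mu v(t)\|_\rho^2=\|\jb x^\mu v_0\|_\rho^2+2\Im\int_0^t\!\!\int\rho\,\bar v\,\nabla v\cdot\nabla\omega .
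\end{equation}
If moreover $\|v_0\|_\Sigma\le M$ and $\CE(v(t))\le M$ for $|t|\le T$, then the norm of $v$ in $L^\infty\CV\cap C^{1/2}L^2$ is bounded in terms of $M$, $T$ and the norms in \eqref{H}, uniformly in $\eta$.
\end{lemma}

\begin{proof}
Real potentials do not contribute to \eqref{eq:chain}, so its right-hand side is $2\Im\int\rho\bar v\nabla v\cdot\nabla\psi$. Taking $\psi=1$ gives conservation of mass. Taking $\psi=\omega/(1+\omega/R)$ and letting $R\to\infty$ gives \eqref{eq:weight}, because $|\nabla\psi|\le|\nabla\omega|\le2\jb x^\mu$ for $\mu\le1$.

Let $A$ and $B$ be the suprema of $\|\jb x^\mu v\|_\rho$ and $\|\nabla v\|_\rho$ on $[-T,T]$. By \eqref{eq:weight} we have $A^2\lesssim1+AB$, so $A\lesssim1+B$. By \eqref{eq:Zbound} and conservation of mass,
\[
\|\nabla v(t)\|_\rho^2+P(v(t))\le M+|\jb{Zv(t),v(t)}|\lesssim1+B^{2-\alpha}.
\]
This bounds $B$, then $A$ and $P(v(t))$. The H\"older bound follows from \eqref{eq:holder}.
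\end{proof}

\subsection{Existence in two and three dimensions}

\begin{lemma}\label{lem:compact}
Fix $\eta\in[0,1]$ and $v_0\in\CV$. Let $(v_n)$ be bounded in $L^\infty(I,\CV)\cap C^{1/2}(I,L^2)$ for every compact interval $I$. Assume that $v_n$ satisfies \eqref{eq:eta} up to an error which tends to $0$, for each $t$ and each $\varphi$ in a dense subset of $\CV$. Then a subsequence converges in $L^2$, locally uniformly in time, to a solution $v$ of \eqref{eq:eta}, and $\CE_\eta(v(t))\le\liminf\CE_\eta(v_n(t))$ for all $t$ along this subsequence.
\end{lemma}

\begin{proof}
The Arzel\`a--Ascoli theorem gives the subsequence, and $v_n(t)\rightharpoonup v(t)$ in $\CV$ for all $t$. For \eqref{NLS}, $g(v_n(t))$ is bounded in $L^{(m+1)/m}$ and converges locally in measure to $g(v(t))$, hence weakly. For \eqref{Hartree}, it converges strongly since $v_n(t)\to v(t)$ in $L^4$. We pass to the limit in \eqref{eq:eta} by dominated convergence. Finally, $\jb{Zv_n(t),v_n(t)}$ converges to $\jb{Zv(t),v(t)}$ by \eqref{eq:Zbound}, the norms in $\CE_\eta$ are weakly lower semicontinuous, and Fatou's lemma applies to $P$.
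\end{proof}

\begin{theorem}\label{thm:existence}
For every $v_0\in\CV$ there is an energy solution on $\R$ with $\CE(v(t))\le\CE(v_0)$ for all $t$. It is weakly continuous in $\CV$ and continuous in $H^\sigma\cap L^2_\mu$ for all $\sigma<1$.
\end{theorem}

\begin{proof}
Fix $\eta\in(0,1]$. Let $(\CV_n)$ be increasing finite-dimensional subspaces of $\CV$ which contain $v_0$ and have dense union. Solve in $\CV_n$ the ordinary differential equation
\[
\jb{i\rho\,\partial_tv_n,\varphi}=\jb{Lv_n+\eta\omega v_n+g(v_n),\varphi}\quad\text{for all }\varphi\in\CV_n,\qquad v_n(0)=v_0.
\]
The choices $\varphi=v_n$ and $\varphi=\partial_tv_n$ show that $\|v_n\|_\rho$ and $\CE_\eta(v_n)$ are constant. By \eqref{eq:Zbound},
\[
\CE_\eta(w)\ge c\eta\|w\|_\Sigma^2+P(w)-C\|w\|_\Sigma^{2-\alpha}\|w\|_{L^2}^\alpha ,
\]
so $v_n$ is global and bounded in $\CV$ uniformly in $n$ and $t$. The bound \eqref{eq:holder} applies to $v_n$, since $v_n(t)-v_n(s)\in\CV_n$. Lemma~\ref{lem:compact} gives a solution $v^\eta$ of \eqref{eq:eta} with
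\[
\CE(v^\eta(t))\le\CE_\eta(v^\eta(t))\le\CE(v_0)+\eta\|v_0\|_{L^2_\mu}^2 .
\]
By Lemma~\ref{lem:apriori}, these solutions are bounded on compact time intervals uniformly in $\eta$. In particular $\eta\omega v^\eta\to0$ in $\CV^*$ as $\eta\to0$, and Lemma~\ref{lem:compact} for the equation without confinement gives $v$. Continuity in $H^\sigma$ follows by interpolation, and continuity in $L^2_\mu$ from \eqref{eq:weight} and weak continuity.
\end{proof}

This proves (i).

\subsection{Supercritical powers in three dimensions}

The next result is (iii). It is not used elsewhere.

\begin{proposition}
Consider \eqref{NLS} with $d=3$ and $5<m<6$. The set of $v_0\in\Sigma$ for which some $v\in L^\infty([0,T],\Sigma)$, with $T>0$, satisfies the identity of Definition~\ref{def:solution} for all $\varphi\in C_c^\infty$ is meagre in $\Sigma$.
\end{proposition}

\begin{proof}
Such a solution has a weakly continuous representative. Let $D_M$ be the set of data having a solution on $[0,1/M]$ bounded by $M$ in $\Sigma$. It suffices to show that each $D_M$ is nowhere dense. Suppose that $D_M$ is dense in a ball with centre $w$. Take a nonzero real $\phi\in C_c^\infty$, so small that $w+\lambda^{1/2}\phi(\lambda\,\cdot)$ lies in this ball for all $\lambda\ge1$. Choose data in $D_M$ within distance $1/\lambda$ of these points, with solutions $v_\lambda$, and set
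\[
z_\lambda(s,y)=\lambda^{-1/2}v_\lambda\big(\lambda^{-(m-1)/2}s,\,y/\lambda\big),\qquad0\le s\le\lambda^{(m-1)/2}/M .
\]
This scaling preserves the norms of $\dot H^1$ and $L^6$. Thus $\|\nabla z_\lambda(s)\|_{L^2}\le M$, $z_\lambda$ is bounded in $L^6$, and $z_\lambda(0)\to\phi$ in $L^6_{\rm loc}$ as $\lambda\to\infty$. With $\rho_\lambda=\rho(\cdot/\lambda)$, we have for $\varphi\in C_c^\infty$
\[
\frac{\mathrm d}{\mathrm ds}\jb{i\rho_\lambda z_\lambda,\varphi}
=\jb{\rho_\lambda^{(m+1)/2}|z_\lambda|^{m-1}z_\lambda,\varphi}+\lambda^{3-m/2}\jb{Lv_\lambda,\varphi(\lambda\,\cdot)} .
\]
Since $\|\varphi(\lambda\,\cdot)\|_{H^1}\lesssim\lambda^{-1/2}$, the last term is $O(\lambda^{(5-m)/2})$ and tends to $0$. The first term on the right is bounded, and $\rho_\lambda\to\rho(0)$ locally uniformly. As $m<6$, the Arzel\`a--Ascoli and Rellich theorems give a sequence along which $z_\lambda(s)\to z(s)$ in $L^m_{\rm loc}$ for every $s\ge0$. The limit satisfies $\|\nabla z(s)\|_{L^2}\le M$ and
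\[
z(s)=\phi-ic\int_0^s|z|^{m-1}z\dd s'\quad\text{in }L^1_{\rm loc},\qquad c=\rho(0)^{(m-1)/2}.
\]
By Fubini's theorem this is an ordinary differential equation for almost every $y$, so $z(s)=\phi\,e^{-ics|\phi|^{m-1}}$. Then $|\nabla z(s)|\ge cs(m-1)|\phi|^{m-1}|\nabla\phi|$, which contradicts the bound for large $s$.
\end{proof}

\section{Strichartz inequalities}\label{sec:strichartz}

The only dispersive input is the non-endpoint Strichartz inequality for the free equation \cite[Theorem 2.3.3]{Cazenave}. If $2<p<\infty$ and $\frac2p+\frac dq=\frac d2$, then
\begin{equation}\label{eq:free}
\|z\|_{L^p(I,L^q)}\lesssim\|z\|_{L^\infty(I,L^2)}+\|(i\partial_t+\Delta)z\|_{L^1(I,L^2)},
\end{equation}
with a constant independent of the interval $I$.

\begin{theorem}\label{thm:strichartz}
Let $0<\alpha<1$, let $\rho\in\CC^\alpha$ be bounded below by a positive constant, and let $0<T<T'$. Assume that $v\in L^\infty([0,T'],H^1)$ and $F\in L^\infty([0,T'],H^{\alpha-1})$ satisfy
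\[
i\partial_t(\rho v)+\nabla\cdot(\rho\nabla v)=F.
\]
Let $(p,q)$ be as in \eqref{eq:free}, and let $r\in[q,\infty]$ satisfy $\frac dr+\frac\alpha p>\frac d2-1$. Then
\[
\|v\|_{L^p([0,T],L^r)}\lesssim\|v\|_{L^\infty([0,T'],H^1)}+\|F\|_{L^\infty([0,T'],H^{\alpha-1})}.
\]
\end{theorem}

\begin{proof}
We may assume that the right-hand side equals $1$. The argument for \eqref{eq:holder}, with $H^1$ in place of $\CV$, gives $\|v(t)-v(s)\|_{L^2}\lesssim|t-s|^{1/2}$. Let $J_N=\chi(D/N)$, where $\chi\in C_c^\infty$ is real, even and equal to $1$ near $0$. Below, $N\ge N_0\ge1$ are dyadic numbers with $N_0^{-2}\le T'-T$, and all bounds are uniform in $t\in[0,T]$.

\smallskip
\emph{Averaging in time.} Set
\[
w(t)=N^2\int_t^{t+N^{-2}}v(s)\dd s,\qquad G(t)=N^2\int_t^{t+N^{-2}}F(s)\dd s .
\]
Then $i\rho\,\partial_tw+\nabla\cdot(\rho\nabla w)=G$. Since $\partial_tw(t)=N^2\big(v(t+N^{-2})-v(t)\big)$, we have
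\[
\|w-v\|_{L^2}\lesssim N^{-1},\qquad\|\nabla w\|_{L^2}\le1,\qquad\|\partial_tw\|_{L^2}\lesssim N,\qquad\|G\|_{H^{\alpha-1}}\le1 .
\]

\emph{Removing the density.} Let $a=J_N(\rho^{-1})$ and $b=1-a\rho$. As $\rho^{-1}\in\CC^\alpha$,
\[
\|a\|_{L^\infty}\lesssim1,\qquad\|\nabla a\|_{L^\infty}\lesssim N^{1-\alpha},\qquad\|b\|_{L^\infty}\lesssim N^{-\alpha}.
\]
Multiplying the equation for $w$ by the smooth function $a$ gives
\begin{equation}\label{eq:key}
(i\partial_t+\Delta)w=ib\,\partial_tw+\rho\nabla a\cdot\nabla w+\nabla\cdot(b\nabla w)+aG .
\end{equation}
After applying $J_N$, each term on the right is $O(N^{1-\alpha})$ in $L^2$. This is immediate for the first two. For the third, $J_N\nabla$ has norm $O(N)$ on $L^2$. For the fourth, we have for $\varphi\in L^2$
\[
|\jb{J_N(aG),\varphi}|\le\|aJ_N\varphi\|_{H^{1-\alpha}}\le\|aJ_N\varphi\|_{L^2}^\alpha\|aJ_N\varphi\|_{H^1}^{1-\alpha}\lesssim N^{1-\alpha}\|\varphi\|_{L^2}.
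\]
Since also $\|J_Nv-v\|_{L^2}\lesssim N^{-1}$, the function $v_N=J_Nw$ satisfies
\begin{equation}\label{eq:vN}
\|v_N-v\|_{L^2}\lesssim N^{-1},\qquad\|(i\partial_t+\Delta)v_N\|_{L^2}\lesssim N^{1-\alpha}.
\end{equation}

\emph{Summation.} Let $z_N=v_{2N}-v_N$. By \eqref{eq:vN} and \eqref{eq:free}, we have $\|z_N\|_{L^p(I,L^q)}\lesssim N^{-1}$ for every interval $I\subset[0,T]$ of length at most $N^{\alpha-2}$. We cover $[0,T]$ by $O(N^{2-\alpha})$ such intervals. As $z_N$ has frequencies $O(N)$, Bernstein's inequality gives
\[
\|z_N\|_{L^p([0,T],L^r)}\lesssim N^{\frac dq-\frac dr}\,N^{\frac{2-\alpha}p}\,N^{-1}=N^{\frac d2-1-\frac dr-\frac\alpha p}.
\]
The exponent is negative. We conclude by writing $v=v_{N_0}+\sum_{N\ge N_0}z_N$, where $v_{N_0}$ is bounded in $L^r$ by Bernstein's inequality.
\end{proof}

\begin{remark}
The loss is $\frac{2-\alpha}p$ derivatives. As $\alpha\to2-\frac d2$, it tends to the loss $\frac d{2p}$ obtained in \cite{MZ} with paracontrolled calculus.
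\end{remark}

\section{Uniqueness of energy solutions}\label{sec:uniqueness}

In this section the equation is \eqref{NLS} on $\R^2$ with $m\ge1$, or \eqref{Hartree} with $\beta>\frac12$. In both cases $\CV=\Sigma$.

\begin{theorem}\label{thm:uniqueness}
Two energy solutions on the same interval with the same initial value coincide.
\end{theorem}

\begin{proof}
By the symmetry $v\mapsto\bar v(-\,\cdot)$ and continuity in $L^2$, it suffices to show that two solutions $v_1,v_2$ on $[0,T']$ agree on $[0,T]$ for $T<T'$. The map $g$ sends bounded sets of $H^1$ to bounded sets of $L^2$. Indeed $H^1(\R^2)\subset L^{2m}$, and $\|(V*|u|^2)u\|_{L^2}\le\|V\|_{L^1}\|u\|_{L^6}^3$. By \eqref{eq:Zbound}, Theorem~\ref{thm:strichartz} therefore applies to $v_j$ with $F=Zv_j+g(v_j)$, for any $\alpha\in[\frac14,2-\frac d2)$.

Let $u_j=e^Xv_j$, $w=u_1-u_2$ and $U=|u_1|+|u_2|$. Since $L$ is symmetric, \eqref{eq:chain} gives
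\begin{equation}\label{eq:difference}
\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2=2\Im\jb{f(u_1)-f(u_2),w}.
\end{equation}
By Gronwall's lemma, it is enough to bound the right-hand side by $k(t)\|w\|_{L^2}^2$ with $k\in L^1([0,T])$.

\smallskip
\emph{Polynomial nonlinearity.} We can take $k=C\|U\|_{L^\infty}^{m-1}$. For $d=2$, Theorem~\ref{thm:strichartz} allows $r=\infty$ and every $p\in(2,\infty)$, so $k$ is integrable.

\smallskip
\emph{Hartree nonlinearity.} The Sobolev embedding gives $V\in L^s$ whenever $1-\frac\beta3<\frac1s\le1$. As $\beta>\frac12$, we can choose $s\in(\frac65,\frac32]$. Define $r\in[6,12)$ by $\frac1s+\frac2r=1$. In the decomposition
\[
f(u_1)-f(u_2)=(V*|u_1|^2)w+\big(V*(|u_1|^2-|u_2|^2)\big)u_2,
\]
the first term does not contribute to \eqref{eq:difference}. By the Young and H\"older inequalities, the second contributes at most
\[
2\int\big(V*(U|w|)\big)\,U|w|\le2\|V\|_{L^s}\|U\|_{L^r}^2\|w\|_{L^2}^2 .
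\]
Since $\frac3r>\frac14$, we have $\frac3r+\frac\alpha p>\frac12$ for $\alpha<\frac12$ close to $\frac12$ and $p>2$ close to $2$. Moreover $q<6\le r$. Theorem~\ref{thm:strichartz} gives $U\in L^p([0,T],L^r)$, so $\|U\|_{L^r}^2$ is integrable.
\end{proof}

\begin{corollary}\label{cor:continuity}
The global energy solution conserves $\CE$ and belongs to $C(\R,\Sigma)$. If $(X_n,Z_n)\to(X,Z)$ in the spaces \eqref{H} and $v_{0,n}\to v_0$ in $\Sigma$, then the corresponding solutions satisfy $v_n\to v$ in $C([-T,T],\Sigma)$ for all $T$.
\end{corollary}

\begin{proof}
By uniqueness, $v(s+\cdot)$ is the solution given by Theorem~\ref{thm:existence} for the initial value $v(s)$. Thus $\CE(v(t))\le\CE(v(s))$ for all $s$ and $t$, and the energy is constant.

We claim that $v_n(t_n)\to v(t)$ in $\Sigma$ whenever $t_n\to t$. For the constant sequence $v_n=v$ this is continuity in time, and the general case then gives locally uniform convergence.

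By Lemma~\ref{lem:apriori}, $(v_n)$ is bounded in $L^\infty\Sigma\cap C^{1/2}L^2$ on compact intervals. The equation and the energy associated with $(X_n,Z_n)$ converge to those of $(X,Z)$ uniformly on bounded sets of $\Sigma$. Lemma~\ref{lem:compact} and uniqueness give $v_n(t_n)\rightharpoonup v(t)$ in $\Sigma$, and conservation of energy gives $\CE(v_n(t_n))\to\CE(v_0)=\CE(v(t))$. The three terms of $\CE$ are weakly sequentially lower semicontinuous, so each of them converges. Hence $\nabla v_n(t_n)\to\nabla v(t)$ in $L^2$.

In particular, at every time $s$, $\nabla v_n(s)$ converges strongly and $v_n(s)\nabla\omega$ converges weakly in $L^2$. By dominated convergence in \eqref{eq:weight}, $\|\jb x^\mu v_n(t_n)\|_\rho\to\|\jb x^\mu v(t)\|_\rho$. This proves the claim.
\end{proof}

\begin{remark}\label{rem:regularized}
Let $u_\eps$ be the energy solution with potential $\xi_\eps+c_\eps$ and initial value $e^{X_\eps}v_0$. Corollary~\ref{cor:continuity} and Proposition~\ref{prop:XZ} show that $e^{-X_\eps}u_\eps\to e^{-X}u$ in $C([-T,T],\Sigma)$ in probability. This completes the proof of (ii).
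\end{remark}

\appendix

\section{Function spaces}\label{app:spaces}

We use the following standard facts, see \cite[Chapter 2]{BCD} and \cite[Chapter 4]{ET}. The product is continuous
\begin{align}
\CC^s_{-\delta}\times\CC^{s'}_{-\delta'}&\to\CC^s_{-\delta-\delta'}&&\text{if }s\le s'\text{ and }s+s'>0,\label{eq:prodC}\\
\CC^{-s}\times H^{s'}&\to H^{-s'}&&\text{if }0<s<s'.\label{eq:prodH}
\end{align}
On the scale $\CC^s_{-\delta}$, the gradient loses one derivative and $(1-\Delta)^{-1}$ gains two. If $\Delta_j$ are the Littlewood--Paley blocks and $1\le p<\infty$, then
\begin{equation}\label{eq:besov}
\|h\|_{\CC^{s-d/p}_{-\delta}}^p\lesssim\sum_{j\ge0}2^{jsp}\|\jb x^{-\delta}\Delta_jh\|_{L^p}^p .
\end{equation}

\begin{lemma}\label{lem:Z}
For $\frac14\le\alpha<\gamma<1$, we have $\|Zv\|_{H^{\alpha-1}}\lesssim\|Z\|_{\CC^{\gamma-1}_{-\mu/4}}\|v\|_\Sigma$.
\end{lemma}

\begin{proof}
The three lines theorem, applied to the $L^2$-valued function $z\mapsto e^{z^2}\jb D^{1-z}(\jb x^{\mu z}v)$, gives $\|\jb x^{\mu/4}v\|_{H^{3/4}}\lesssim\|v\|_\Sigma$. Apply \eqref{eq:prodH} to $\jb x^{-\mu/4}Z$ and $\jb x^{\mu/4}v$, with $s=1-\gamma$ and $s'=1-\alpha\le\frac34$.
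\end{proof}

\section{Stochastic bounds and renormalization}\label{app:stochastic}

Let $\theta\in C_c^\infty$ be an even probability density, $\theta_\eps=\eps^{-d}\theta(\cdot/\eps)$ and $\xi_\eps=\theta_\eps*\xi$ for $\eps\le1$. Omitting the index $\eps$, we set
\[
X_1=-(1-\Delta)^{-1}\xi_\eps,\qquad Q_1=|\nabla X_1|^2-\E|\nabla X_1|^2,
\]
and, for $d=3$,
\[
X_2=(1-\Delta)^{-1}Q_1,\qquad Q_2=|\nabla X_2|^2-\E|\nabla X_2|^2,\qquad R=e^{2X_1}\nabla X_1\cdot\nabla X_2 .
\]
The polynomial objects are the usual ones \cite{HL,GUZ,MO}. We keep the exponential inside $R$ because $e^{2X_1}$ and $\nabla X_1\cdot\nabla X_2$ have regularities just below $\frac12$ and $-\frac12$, so that \eqref{eq:prodC} does not define their product. Products of this kind are constructed with regularity structures in \cite{MvZ}. Here a chaos expansion is enough.

\begin{proposition}\label{prop:stochastic}
For all $\kappa,\delta>0$, as $\eps\to0$, $X_1$ converges in probability in $\CC^{2-d/2-\kappa}_{-\delta}$ and $Q_1$ in $\CC^{2-d-\kappa}_{-\delta}$. For $d=3$, the same holds for $X_2$ in $\CC^{1-\kappa}_{-\delta}$, for $Q_2$ in $\CC^{-\kappa}_{-\delta}$ and for $R$ in $\CC^{-1/2-\kappa}_{-\delta}$.
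\end{proposition}

\begin{proof}
Frequency integrals are taken with respect to $(2\pi)^{-d}\mathrm dk$. Consider the multiple Wiener--It\^o integrals and the norms
\[
I_n(h)(x)=\int e^{i(k_1+\dots+k_n)\cdot x}h(k_1,\dots,k_n)\,\hat\xi(\mathrm dk_1)\cdots\hat\xi(\mathrm dk_n),\qquad
\|h\|_s^2=\int\jb{k_1+\dots+k_n}^{2s}|h|^2 .
\]
We use two classical facts \cite{Janson,Major}. The first is hypercontractivity: $\|I_n(h)(x)\|_{L^p(\Omega)}\le p^{n/2}\sqrt{n!}\,\|h\|_0$ for $p\ge2$. The second is the product formula for symmetric kernels,
\[
I_n(h)I_{n'}(h')=\sum_jj!\binom nj\binom{n'}jI_{n+n'-2j}(h\otimes_jh'),
\]
where $\otimes_j$ integrates $j$ variables of $h$ against the opposite variables of $h'$. Applying the first fact to $\Delta_jI_n(h)$ and using \eqref{eq:besov} with $p$ large, we get
\begin{equation}\label{eq:criterion}
\E\|I_n(h)\|_{\CC^{s-\kappa}_{-\delta}}\le C^{n+1}\sqrt{n!}\,\|h\|_s,\qquad C=C(s,\kappa,\delta).
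\end{equation}
All kernels below converge pointwise as $\eps\to0$. By dominated convergence, it suffices to bound them by kernels independent of $\eps$ and of finite norm. For this we use
\[
\int\jb l^{-\sigma}\jb{k+l}^{-\tau}\dd l\lesssim
\begin{cases}
\jb k^{d-\sigma-\tau}&\text{if }\sigma,\tau<d<\sigma+\tau,\\
\jb k^{-\tau}&\text{if }0\le\tau<d<\sigma,
\end{cases}
\]
where an exponent equal to $d$ is first lowered slightly.

\smallskip
\emph{The fields $X_1$, $Q_1$ and $X_2$.} We have $X_1=I_1(a)$ with $a(k)=-\hat\theta(\eps k)\jb k^{-2}$. This kernel is real, even and bounded by $\jb k^{-2}$, which has finite norm for $s<2-\frac d2$. The kernel of $Q_1$ is $-(k\cdot l)a(k)a(l)$. It is bounded by $\jb k^{-1}\jb l^{-1}$, which has finite norm for $s<2-d$. The claim for $X_2$ follows. From now on $d=3$.

\smallskip
\emph{The field $Q_2$.} We have $\nabla X_2=I_2(b)$, where
\[
b(k,l)=-i(k+l)\jb{k+l}^{-2}(k\cdot l)a(k)a(l),\qquad|b(k,l)|\le B(k,l):=\jb k^{-1}\jb l^{-1}\jb{k+l}^{-1},
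\]
and
\begin{equation}\label{eq:B}
\int B(l,k-l)^2\dd l+\int B(k,l)^2\dd l\lesssim\jb k^{-3}.
\end{equation}
The product formula gives $Q_2=I_4(b\otimes b)+4I_2(b\otimes_1b)$. By \eqref{eq:B}, with the Cauchy--Schwarz inequality for the contraction,
\[
\|B\otimes B\|_s^2+\|B\otimes_1B\|_s^2\lesssim\iint\jb{k+k'}^{2s}\jb k^{-3}\jb{k'}^{-3}\dd k\dd k'<\infty\qquad\text{for }s<0 .
\]

\emph{The field $R$.} Write $R=\frac12\nabla(e^{2X_1})\cdot I_2(b)$ and $e^{2X_1}=e^{2\|a\|_0^2}\sum_n\frac{2^n}{n!}I_n(a^{\otimes n})$. The kernel of $\nabla I_n(a^{\otimes n})$ is $i(k_1+\dots+k_n)a^{\otimes n}$. Since $b$ is odd, $\iint a(k)a(l)b(k,l)\dd k\dd l=0$, and the product formula gives
\begin{align*}
\nabla I_n(a^{\otimes n})\cdot I_2(b)={}&nI_{n+2}(a^{\otimes(n-1)}\otimes h_3)+2n(n-1)I_n(a^{\otimes(n-2)}\otimes h_2)\\
&+2nI_n(a^{\otimes(n-1)}\otimes h_1)+n(n-1)h_0I_{n-2}(a^{\otimes(n-2)}),
\end{align*}
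with
\begin{align*}
h_3(k,k',k'')&=ia(k)\,k\cdot b(k',k''),&h_2(k,k')&=ia(k)\,k\cdot\int a(l)b(k',l)\dd l,\\
h_1(k)&=-i\int a(l)\,l\cdot b(k,l)\dd l,&h_0&=-i\iint a(k)a(l)\,(k+l)\cdot b(k,l)\dd k\dd l .
\end{align*}
Fix $s\in(-\frac32,-\frac12)$. By \eqref{eq:B} and the bound $\int\jb l^{-2}B(k',l)\dd l\lesssim\jb{k'}^{-3/2}$, the kernels $h_3$ and $h_2$ have majorants of squared norm at most
\[
C\iint\jb{k+k'}^{2s}\jb k^{-2}\jb{k'}^{-3}\dd k\dd k'<\infty .
\]
For the other two we use the cancellation $\int(k\cdot l)a(l)^2\dd l=0$, which gives
\[
h_1(k)=a(k)\int(k\cdot l)a(l)^2\,\frac{1+k\cdot(k+l)}{\jb{k+l}^2}\dd l,\qquad
h_0=\iint\frac{(k\cdot l)a(k)^2a(l)^2}{\jb{k+l}^2}\dd k\dd l .
\]
Thus $|h_1(k)|\le\int\jb l^{-3}\jb{k+l}^{-1}\dd l\lesssim\jb k^{-1+\kappa'}$ for every $\kappa'>0$, which has finite norm for $\kappa'$ small. The integrand of $h_0$ is bounded by the integrable function $\jb k^{-3}\jb l^{-3}\jb{k+l}^{-2}$.

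Finally, $\int\jb l^{-4}\jb{k+l}^{2s}\dd l\lesssim\jb k^{2s}$, so each additional factor $a$ multiplies the norm of a majorant by at most a constant. By \eqref{eq:criterion}, the $n$-th term of the series for $R$ converges in $L^1(\Omega,\CC^{s-\kappa}_{-\delta})$ as $\eps\to0$, and its norm is at most $C^{n+1}\sqrt{(n+2)!}/n!$ uniformly in $\eps$. These bounds are summable, so $R$ converges.
\end{proof}

\section{Construction of the exponential transform}\label{app:transform}

\begin{proposition}\label{prop:XZ}
There are constants $c_\eps$ and smooth real random fields $X_\eps$ such that $X_\eps$ and the fields $Z_\eps$ of \eqref{eq:Zeps} converge in probability in the spaces \eqref{H}.
\end{proposition}

\begin{proof}
We again omit the index $\eps$ on the fields. For $d=2$, set $W=X_1$, $Q=Q_1$, $R=0$ and $c_\eps=\E|\nabla X_1|^2$. For $d=3$, set $W=X_1+X_2$, $Q=Q_2$ and $c_\eps=\E|\nabla X_1|^2+\E|\nabla X_2|^2$. Since $\Delta X_1=X_1+\xi_\eps$ and $\Delta X_2=X_2-Q_1$, in both dimensions
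\[
\xi_\eps+c_\eps-\Delta W-|\nabla W|^2=-W-Q-2e^{-2X_1}R .
\]
If $X=W-S$ and $\rho=e^{2X}$, then \eqref{eq:Zeps} becomes
\begin{equation}\label{eq:Z}
Z=\nabla\cdot(\rho\nabla S)+\rho\big(|\nabla S|^2-W-Q\big)-2e^{2(X-X_1)}R .
\end{equation}
Following the idea of \cite{GH,MZ}, we take for $S$ a mollification of $W$ whose scale shrinks at infinity. Let $(\chi_j)_{j\ge0}$ be a smooth dyadic partition of unity with $\jb x\simeq2^j$ on the support of $\chi_j$. With $\nu=\mu/32$ and $r_j=2^{-\nu j}$, set
\[
S=\sum_j\chi_j\,(\theta_{r_j}*W),\qquad X=\sum_j\chi_j\,(W-\theta_{r_j}*W).
\]
Let $\frac14<\gamma<\gamma'<2-\frac d2$ and $\delta=\nu(\gamma'-\gamma)$. The usual bounds for mollifiers give
\[
\|\chi_j(W-\theta_{r_j}*W)\|_{\CC^\gamma}\lesssim r_j^{\gamma'-\gamma}2^{\delta j}\|W\|_{\CC^{\gamma'}_{-\delta}},\qquad
\|\chi_j(\theta_{r_j}*W)\|_{C^2}\lesssim r_j^{-2}2^{\delta j}\|W\|_{\CC^{\gamma'}_{-\delta}} .
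\]
Hence the linear map $W\mapsto(X,S)$ is bounded from $\CC^{\gamma'}_{-\delta}$ to $\CC^\gamma\times\CC^{1+\gamma}_{-3\nu}$.

Passing to subsequences, we may assume that the convergences of Proposition~\ref{prop:stochastic} hold almost surely. Then $X$ and $\rho$ converge in $\CC^\gamma$. By \eqref{eq:prodC}, the first two terms of \eqref{eq:Z} converge in $\CC^{\gamma-1}_{-6\nu}$. This settles the case $d=2$.

For $d=3$, the field $X-X_1=X_2-S$ converges in $\CC^{3/4}_{-3\nu}$. Moreover $X_1$ is the mollification of a continuous stationary Gaussian field. Fernique's theorem on unit cubes and the Borel--Cantelli lemma therefore give $\sup_\eps|X_1(x)|\lesssim\sqrt{\log(2+|x|)}$ almost surely. Thus $e^{2(X-X_1)}\lesssim\jb x^\nu$ uniformly in $\eps$. On any unit ball we have
\[
\|e^A-e^{A'}\|_{C^{3/4}}\lesssim\|e^A+e^{A'}\|_{L^\infty}\big(1+\|A\|_{C^{3/4}}+\|A'\|_{C^{3/4}}\big)\|A-A'\|_{C^{3/4}},
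\]
so $e^{2(X-X_1)}$ converges in $\CC^{3/4}_{-7\nu}$. As $R$ converges in $\CC^{\gamma-1}_{-\nu}$ and $\gamma>\frac14$, the last term of \eqref{eq:Z} converges in $\CC^{\gamma-1}_{-8\nu}=\CC^{\gamma-1}_{-\mu/4}$ by \eqref{eq:prodC}. The limit is given by \eqref{eq:Z}, so it does not depend on the subsequence.
\end{proof}

\begin{remark}
The choice of $S$ plays no role in the theorem. The proof applies whenever $X$ converges in $\CC^\gamma$ and $W-X$ converges in $\CC^{1+\gamma}_{-3\nu}$. Up to sign conventions, this covers the field of \cite{MZ}, whose third-order term has regularity just below $\frac32$ and can be put into $S$. Two such fields differ by a bounded function $D$ with $|\nabla D|\lesssim\jb x^\mu$. Multiplication by $e^D$ is an isomorphism of $\Sigma$ and of $\CV$. Replacing $X$ by $X+D$ replaces $L$ by $e^DLe^D$, for $\eps>0$ and hence in the limit. The space $e^X\Sigma$ and the energy solutions $u$ are therefore the same for both fields.
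\end{remark}

\end{document}
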